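\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\subjclass[2020]{Primary 11N64; Secondary 11A25, 11B50}

\renewcommand\phi\varphi
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Weak uniform distribution of Carmichael's function]
{A short proof of the weak uniform distribution of Carmichael's lambda function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollack proved that the values of Carmichael's function $\lambda(n)$, for
$n\le x$, are equidistributed among the coprime classes to every odd modulus
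$q\le\log\log\log x$, and to every modulus $q\le(\log x)^A$ prime to $6$. We
give one short argument for both results. It applies to all odd
$q\le(\log x)^A$ and provides an error term. Multiples of $3$, which previously
called for a second argument, are handled by summing a geometric series at the
prime $2$. The same idea yields Benford's law for $\lambda(n)$.
\end{abstract}
\maketitle

\section{Introduction}
How evenly does an arithmetic function $f$ spread its values over the coprime
residue classes modulo $q$? Following Narkiewicz \cite{narkiewicz67}, one calls
$f$ \textsf{weakly uniformly distributed} (\textsf{WUD}) mod $q$ if $f(n)$ is
prime to $q$ infinitely often and, among such $n$, each coprime class receives
the limiting proportion $1/\phi(q)$. Narkiewicz showed that Euler's function is
WUD mod $q$ if and only if $\gcd(q,6)=1$. The prime $3$ is troublesome because a
shifted prime $p-1$, with $p>3$, is never congruent to $2$ modulo $3$. Dence and
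Pomerance \cite{DP98} determined the resulting bias in $\phi(n)$ mod $3$.

Let $\lambda(n)$ be Carmichael's function, the exponent of the group of units
mod $n$. Its values are even for $n\ge3$, so only odd moduli are of interest.
Pollack \cite[Theorem 1.1]{pollack23} discovered that $\lambda$, unlike $\phi$,
is WUD modulo every odd $q$. For inputs $n\le x$, his result is uniform for
$q\le\log\log\log x$. When $3\nmid q$ he obtained the range $q\le(\log x)^A$
\cite[Theorem 1.2]{pollack23}. The purpose of this note is to give a short proof
of a theorem containing both statements. Put
\[ \alpha(q)=\prod_{\ell\mid q}\frac{\ell-2}{\ell-1}, \]
the product being over primes.

\begin{thm}\label{thm:WUD}
Fix $A>0$. For all large $x$, all odd $q\le(\log x)^A$, and all $a$ prime to $q$,
\[ \#\{n\le x:\lambda(n)\equiv a \bmod q\}
=\frac{1+O((\log x)^{-\alpha(q)/7})}{\phi(q)}\,
\#\{n\le x:\gcd(\lambda(n),q)=1\}. \]
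\end{thm}

The $O$-term tends to $0$ uniformly, since for these $q$ we have
\begin{equation}\label{eq:alpha}
\alpha(q)=\frac{\phi(q)}{q}\prod_{\ell\mid q}\Big(1-\frac1{(\ell-1)^2}\Big)
\gg\frac{\phi(q)}{q}\gg\frac{1}{\log\log\log x}.
\end{equation}

A few more lines give a quantitative form of \cite[Theorem 1.3]{pollack23}. By
Weyl's criterion and \cite{diaconis77}, it implies that $\lambda(n)$ obeys
Benford's law in every base.

\begin{thm}\label{thm:Benford}
For each fixed real $\theta\ne0$ there is a constant $c>0$ such that
$\sum_{n\le x}\lambda(n)^{i\theta}\ll x/(\log x)^c$.
\end{thm}

We do not treat the GRH-conditional analogue of Theorem \ref{thm:Benford} for
multiplicative orders \cite[Theorem 1.4]{pollack23}.

Let us compare our proof with the original, which has two stages. The first
\cite[\S\S3--4]{pollack23} uses the mixing method of Pollack and Singha Roy
\cite{PSR23}: if $n$ has many large prime factors $p_1,\dots,p_J$, then
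$\prod_j(p_j-1)$ is nearly uniform mod $q$, except that it is stuck at $1$ mod
$3$. The second \cite[\S5]{pollack23} begins afresh in order to treat
$\lambda(n)$ mod $3$. It rests on a study of which integers up to about
$\log\log x$ divide a typical value of $\lambda$, and this is where $q$ has to be
very small.

Our observation is that the second stage is unnecessary. To pass from
$\prod_j(p_j-1)$ to a least common multiple, one divides by an integer $R$. The
exponent of $2$ in $R$ is essentially a sum of $J$ independent geometric random
variables, minus their maximum. Its parity is exponentially close to a fair coin
toss, and since $2\equiv-1\pmod3$, this coin decides $\lambda(n)$ mod $3$ (Lemma
\ref{lem:key}). The first stage can be shortened as well. We replace all the
large prime factors of $n$ by a random model, however few they are, so the
``inconvenient'' solutions of \cite{pollack23} need not be counted separately.
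The fundamental lemma of the sieve and the Brun--Titchmarsh inequality are not
used. Apart from Mertens' estimates, we quote only the Bombieri--Vinogradov
theorem and an elementary upper bound for sums of multiplicative functions.

Several ingredients are borrowed. Lemma \ref{lem:lcm}, and the use of
Bombieri--Vinogradov with Cauchy--Schwarz to control the smooth part of $p-1$,
come from \cite{pollack23}. The character sum in Lemma \ref{lem:mix} and the
method of Lemma \ref{lem:few} come from \cite{PSR23}. Working through all the
large prime factors one at a time is a device used for multiplicative functions
in \cite{PSR24}; our version is Lindeberg's replacement argument. The random
model is the Kubilius model for shifted primes, for which see
\cite{ford24,gorodetsky26}.

\subsection*{Notation and conventions}
Throughout, $\ell$ and $p$ denote primes, $v_\ell$ is the $\ell$-adic valuation,
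and $\tau$ is the divisor function. An integer is \textsf{$z$-smooth} if it has
no prime factor exceeding $z$. We assume that $x$ is large and that
$q\le(\log x)^A$ is odd, with $q=1$ allowed, and we put
\[ \alpha=\alpha(q),\qquad y=\exp((\log x)^{1/2}),\qquad w=\exp((\log x)^{1/4}). \]
We write $s(k)$ for the largest $w$-smooth divisor of $k$, and
$\Li(I)=\int_I\mathrm{d}t/\log t$ for an interval $I$. The letters $B$ and $C$
stand for arbitrary fixed positive numbers. Implied constants depend only on
parameters that have been called fixed.

\section{Preliminaries}
Call $n$ \textsf{admissible} if $(\lambda(n),q)=1$. Let $\cN$ be the set of
admissible $n\le x$, and let $N=\#\cN$. Recall that $\lambda(n)$ is the least
common multiple of the $\lambda(p^k)$ with $p^k\parallel n$, and that
$p-1\mid\lambda(p^k)\mid p^{k-1}(p-1)$. So the indicator function of the
admissible integers is multiplicative, and a prime $p$ is admissible exactly
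when $(p-1,q)=1$. Every $n$ factors uniquely as
\begin{equation}\label{eq:factor}
n=mp_1\cdots p_J,\qquad m\text{ $y$-smooth},\quad y<p_1\le\dots\le p_J,
\end{equation}
where $J=J(n)\ge0$. As $y>q$, the number $n$ is admissible if and only if
$m,p_1,\dots,p_J$ all are. In sums over $n$, the letters $m$, $J$ and $p_j$
always refer to \eqref{eq:factor}.

All we need about smooth numbers is Rankin's bound. If $z\ge e^2$, $Z\ge1$, and
$\delta=1/\log z$, then
\begin{equation}\label{eq:rankin}
\sum_{\substack{k>Z\\ k\text{ $z$-smooth}}}\frac1{\phi(k)}
\le Z^{-\delta}\prod_{\ell\le z}\sum_{j\ge0}\frac{\ell^{j\delta}}{\phi(\ell^j)}
=Z^{-\delta}\prod_{\ell\le z}\big(1+O(1/\ell)\big)
\le Z^{-\delta}(\log z)^{O(1)}.
\end{equation}
In particular, taking $z=y$ and $Z=\sqrt x$,
\begin{equation}\label{eq:smooth}
\#\{n\le x:J(n)=0\}\le\sqrt x+
\sum_{\substack{k>\sqrt x\\ k\text{ $y$-smooth}}}\frac xk\ll\frac{x}{(\log x)^B}.
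\end{equation}

Next we describe the model. Let $\cS$ be the set of $w$-smooth positive integers
prime to $q$, and let $\cU=\{u\bmod q:(u(u+1),q)=1\}$, so that
$\#\cU=\alpha\phi(q)$. The \textsf{type} of an admissible prime $p>y$ is
\[ t(p)=\big((p-1)\bmod q,\ s(p-1)\big)\in\cU\times\cS. \]
A \textsf{random type} is a pair $T=(U,D)$, where $U$ is uniform on $\cU$,
\[ D=\prod_{\ell\le w,\ \ell\nmid q}\ell^{V_\ell},\qquad
\Prob(V_\ell\ge h)=\frac1{\phi(\ell^h)}\quad(h=0,1,2,\dots), \]
and $U$ and the integer-valued variables $V_\ell$ are mutually independent. Thus
$\Prob(k\mid D)=1/\phi(k)$ for every $k\in\cS$.

\begin{lem}\label{lem:oneprime}
Let $y<X\le x$, let $I\subseteq(y,X]$ be an interval, and let
$F\colon\cU\times\cS\to\mathbb{C}$ satisfy $|F|\le1$. Then
\[ \sum_{\substack{p\in I\\ p\text{ admissible}}}F(t(p))
=\alpha\,\Li(I)\,\E F(T)+O\Big(\frac{X}{(\log x)^B}\Big). \]
\end{lem}

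\begin{proof}
By M\"obius inversion, $F(u,d)=\sum_{k\mid d}f(u,k)$ with $|f(u,k)|\le\tau(k)$.
The sum to be estimated is therefore
\[ \sum_{u\in\cU}\sum_{k\in\cS}f(u,k)\,
\#\{p\in I:p\equiv u+1\bmod q,\ p\equiv1\bmod k\}. \]
The two congruences specify one coprime class mod $qk$. If we replace each count
by $\Li(I)/\phi(qk)$, we obtain the absolutely convergent sum
\[ \frac{\Li(I)}{\phi(q)}\sum_{u\in\cU}\sum_{k\in\cS}f(u,k)\,\Prob(k\mid D)
=\alpha\,\Li(I)\,\E F(T). \]
Let $E_k$ be the maximum over $u$ of the absolute difference between the count
and $\Li(I)/\phi(qk)$. Both quantities lie in $[0,X/\phi(k)]$, so
$E_k\le X/\phi(k)$. The Bombieri--Vinogradov theorem
\cite[Chapter 28]{davenport00} gives
\[ \sum_{M\le X^{2/5}}\max_{(b,M)=1}
\Big|\#\{p\in I:p\equiv b\bmod M\}-\frac{\Li(I)}{\phi(M)}\Big|
\ll\frac{X}{(\log X)^{2C}}\le\frac{X}{(\log x)^{C}}. \]
We apply this for $k\le X^{1/3}$, and for larger $k$ we use $E_k\le X/\phi(k)$
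and \eqref{eq:rankin} with $z=w$. The result is
$\sum_{k\in\cS}E_k\ll X/(\log x)^C$. Also,
$\sum_{k\in\cS}\tau(k)^2/\phi(k)\ll(\log w)^4=\log x$, by the Euler product. By
Cauchy--Schwarz, the total error is at most
\[ q\sum_{k\in\cS}\tau(k)E_k
\le q\Big(X\sum_{k\in\cS}\frac{\tau(k)^2}{\phi(k)}\Big)^{1/2}
\Big(\sum_{k\in\cS}E_k\Big)^{1/2}\ll X(\log x)^{A+(1-C)/2}. \]
Take $C=2A+2B+1$.
\end{proof}

The next lemma says that an admissible integer usually has many prime factors
above $y$.

\begin{lem}\label{lem:few}
We have $N\gg\alpha x/\log x$, and for $0<\kappa<1$,
\[ \sum_{n\in\cN}\kappa^{J(n)}\ll\alpha^{-1}N(\log x)^{-(1-\kappa)\alpha/2}. \]
\end{lem}

\begin{proof}
Let $S$ be the sum of $1/p$ over the admissible $p\le x$. By Lemma
\ref{lem:oneprime} with $F=1$ and partial summation, the primes $p>y$ contribute
$\frac12\alpha\log\log x+O(1)$ to $S$. Every multiplicative $g$ with $0\le g\le1$
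satisfies
\[ \sum_{n\le x}g(n)\ll\frac{x}{\log x}\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big), \]
with an absolute constant \cite[Theorem 01]{HT88}. Hence
\[ \sum_{n\in\cN}\kappa^{J(n)}\ll\frac{xe^S}{\log x}(\log x)^{-(1-\kappa)\alpha/2}, \]
and both claims will follow from $N\gg\alpha xe^S/\log x$.

To see this, count the products $rp$ with $r\le x^{1/3}<p\le x/r$ and with $r$
and $p$ admissible. These are distinct elements of $\cN$, so Lemma
\ref{lem:oneprime} and \eqref{eq:alpha} give $N\gg(\alpha x/\log x)\sum_r1/r$.
Each squarefree $k\le x^{1/3}$ is some such $r$ times a product of distinct
inadmissible primes. Therefore
\[ \log x\ll\sum_{k\le x^{1/3}}\frac{\mu(k)^2}{k}
\le\Big(\sum_r\frac1r\Big)\exp\Big(\sum_{p\le x}\frac1p-S\Big)
\ll\Big(\sum_r\frac1r\Big)e^{-S}\log x, \]
and so $\sum_r1/r\gg e^S$.
\end{proof}

\section{All odd moduli up to $(\log x)^A$: Proof of Theorem \ref{thm:WUD}}
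We first express $\lambda(n)$ mod $q$ in terms of $m$ and the types of the $p_j$.
For a positive integer $L$ and $d_1,\dots,d_J\in\cS$, put
\[ R(L;d_1,\dots,d_J)=\frac{Ld_1\cdots d_J}{\lcm[L,d_1,\dots,d_J]}. \]
This integer divides $d_1\cdots d_J$, so it belongs to $\cS$.

\begin{lem}\label{lem:lcm}
For all but $O(x/(\log x)^B)$ integers $n\in\cN$,
\[ \lambda(n)=\frac{\lambda(m)(p_1-1)\cdots(p_J-1)}
{R(\lambda(m);s(p_1-1),\dots,s(p_J-1))}. \]
\end{lem}

\begin{proof}
Discard $n$ if, for some prime $\ell>w$, it is divisible by $\ell^2$ or by two
distinct primes that are $1$ mod $\ell$. The number discarded is at most
\[ \sum_{\ell>w}\bigg(\frac{x}{\ell^2}+x\Big(\sum_{k\le x}\frac1{k\ell}\Big)^2\bigg)
\ll\frac{x(\log x)^2}{w}\ll\frac{x}{(\log x)^B}. \]
For the remaining $n$ the $p_j$ are distinct, so $\lambda(n)$ is the least common
multiple of $\lambda(m),p_1-1,\dots,p_J-1$. No prime exceeding $w$ divides two
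members of this list. Hence the ratio of their product to their least common
multiple is unchanged when each $p_j-1$ is replaced by $s(p_j-1)$.
\end{proof}

Now we make the types random. Let $T_j=(U_j,D_j)$, for $j\ge1$, be independent
copies of $T$.

\begin{lem}\label{lem:replace}
For each $m$ and $J$, let $G_{m,J}$ be a function on $(\cU\times\cS)^J$ with
$|G_{m,J}|\le1$. Then
\[ \sum_{n\in\cN}\Big(G_{m,J}(t(p_1),\dots,t(p_J))-\E\,G_{m,J}(T_1,\dots,T_J)\Big)
\ll\frac{x}{(\log x)^B}. \]
\end{lem}

\begin{proof}
The $n$th term is the telescoping sum
$\sum_{j\le J}\big(F_j(t(p_j))-\E F_j(T)\big)$, where
\[ F_j(t)=\E\,G_{m,J}(T_1,\dots,T_{j-1},t,t(p_{j+1}),\dots,t(p_J)). \]
Group the pairs $(n,j)$ according to $j$ and $n'=n/p_j$. These data determine
$m$, $J$, and the $p_i$ with $i\ne j$, and hence the function $F_j$. Within a
group, $p_j$ runs over all the admissible primes in an interval
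$I\subseteq(y,x/n']$, cut out by the ordering in \eqref{eq:factor}. Lemma
\ref{lem:oneprime}, applied to $F_j$ and to the constant function $\E F_j(T)$,
shows that the group contributes
\begin{equation}\label{eq:group}
\sum_{\substack{p\in I\\ p\text{ admissible}}}\big(F_j(t(p))-\E F_j(T)\big)
\ll\frac{x}{n'(\log x)^{B+2}}.
\end{equation}
Now sum on $n'\le x$ and $j\le\log x$.
\end{proof}

It remains to compute in the model. In the next two lemmas, $J\ge1$, the integer
$L\ge1$ is prime to $q$, and $R$ denotes the random integer $R(L;D_1,\dots,D_J)$.
The first of them is our substitute for \cite[\S\S4--5]{pollack23}.

\begin{lem}\label{lem:key}
Let $g$ be a completely multiplicative function of modulus $1$ on $\cS$, and let
$\ell\in\cS$ be prime. Put $\sigma_h=\sum_{0\le k\le h}\Prob(V_\ell=k)g(\ell)^k$
and $\rho=\sup_h|\sigma_h|$. Then
\[ |\E\,g(R)|\le J\rho^{J-1}. \]
In particular, if $g(2)=-1$, then $|\E\,g(R)|\le J2^{1-J}$.
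\end{lem}

\begin{proof}
Write $z=g(\ell)$, $v=v_\ell(L)$, $W_j=v_\ell(D_j)$, and $H=\max_jW_j$. Then
\[ v_\ell(R)=W_1+\dots+W_J+v-\max\{v,H\}. \]
The analogous formula at each prime shows that the valuations of $R$ at distinct
primes are independent. Hence $|\E\,g(R)|\le|\E\,z^{v_\ell(R)}|$. Since
$\E\big[z^{W_1+\dots+W_J}\mathbf{1}_{H\le h}\big]=\sigma_h^J$, splitting
according to the value of $H$ gives (with $\sigma_{-1}=0$)
\[ |\E\,z^{v_\ell(R)}|
=\Big|\sum_{h\ge0}z^{v-\max\{v,h\}}(\sigma_h^J-\sigma_{h-1}^J)\Big|
\le J\rho^{J-1}\sum_{h\ge0}|\sigma_h-\sigma_{h-1}|=J\rho^{J-1}. \]
For the last assertion, note that $2\in\cS$ because $q$ is odd. With $\ell=2$ we
have $\sigma_h=\sum_{1\le k\le h}(-\frac12)^k$, so that $\rho=\frac12$.
\end{proof}

\begin{lem}\label{lem:mix}
For every $a$ prime to $q$,
\[ \phi(q)\,\Prob(LU_1\cdots U_J\equiv aR\bmod q)=1+O\big(\alpha^{-1}(2/3)^J\big). \]
\end{lem}

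\begin{proof}
Given the other variables, at most one value of $U_1$ satisfies the congruence.
So the left-hand side is at most $\alpha^{-1}$, which settles the cases $J\le2$.
Suppose that $J\ge3$. By orthogonality and independence, the left-hand side is
\begin{equation}\label{eq:orth}
\sum_{\chi\bmod q}\chi(L)\bar\chi(a)\,(\E\,\chi(U))^J\,\E\,\bar\chi(R).
\end{equation}
The reductions of $U$ modulo the prime powers $\ell^e\parallel q$ are
independent, and each is uniform on $\ell^{e-1}(\ell-2)$ classes. If $\chi$ is a
nonprincipal character mod $\ell^e$, then
\[ \sum_{\substack{u\bmod\ell^e\\ \ell\nmid u(u+1)}}\chi(u)
=-\chi(-1)\sum_{\substack{u\bmod\ell^e\\ u\equiv1\bmod\ell}}\chi(u). \]
The last sum is over a subgroup. It equals $\ell^{e-1}$ for the $\ell-2$
characters of conductor $\ell$ and vanishes for the rest. Consequently,
\[ \sum_{\chi\bmod q}|\E\,\chi(U)|^J=\prod_{\ell\mid q}\big(1+(\ell-2)^{1-J}\big)
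=1+\mathbf{1}_{3\mid q}+O(3^{-J}), \]
because $\sum_{k\ge3}k^{1-J}\ll3^{-J}$ for $J\ge3$. The term $1$ is accounted for
by the principal character. When $3\mid q$, the term $\mathbf{1}_{3\mid q}$ is
accounted for by the character $\psi$ of conductor $3$. So all other characters
together contribute $O(3^{-J})$ to \eqref{eq:orth}. The principal character
contributes $1$. Finally, $\psi(2)=-1$, so by Lemma \ref{lem:key} the
contribution of $\psi$ has modulus at most $J2^{1-J}\ll(2/3)^J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:WUD}]
Let $G_{m,J}((u_1,d_1),\dots,(u_J,d_J))$ be the indicator of the congruence
\[ \lambda(m)u_1\cdots u_J\equiv aR(\lambda(m);d_1,\dots,d_J)\pmod q. \]
By Lemmas \ref{lem:lcm} and \ref{lem:replace}, the number of $n\le x$ with
$\lambda(n)\equiv a\pmod q$ is
\[ \sum_{n\in\cN}\E\,G_{m,J}(T_1,\dots,T_J)+O\Big(\frac{x}{(\log x)^{A+2}}\Big). \]
Using Lemma \ref{lem:mix} for the terms with $J\ge1$ and \eqref{eq:smooth} for
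those with $J=0$, we can rewrite this as
\[ \frac{N}{\phi(q)}+O\bigg(\frac{1}{\alpha\phi(q)}\sum_{n\in\cN}(2/3)^{J(n)}
+\frac{x}{(\log x)^{A+2}}\bigg). \]
By Lemma \ref{lem:few}, the error is
$\ll\alpha^{-2}(\log x)^{-\alpha/6}N/\phi(q)$. The theorem follows, since
\eqref{eq:alpha} gives $\alpha^{-2}\ll(\log x)^{\alpha/42}$.
\end{proof}

\section{Benford's law: Proof of Theorem \ref{thm:Benford}}
Take $q=1$, so that $\alpha=1$ and every integer is admissible. Put
\[ \xi(n)=\big(\lambda(m)(p_1-1)\cdots(p_J-1)\big)^{i\theta}. \]
Lemma \ref{lem:replace} remains true if its $n$th term is multiplied by $\xi(n)$.
Indeed, in \eqref{eq:group} this inserts the weight $(p-1)^{i\theta}$ times a
constant of modulus $1$. As \eqref{eq:group} also holds for every subinterval of
$I$, partial summation removes the weight at the cost of a factor $O(\log x)$,
which is harmless because $B$ is arbitrary. Combining this with Lemma
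\ref{lem:lcm},
\[ \sum_{n\le x}\lambda(n)^{i\theta}
=\sum_{n\le x}\xi(n)\,\E\big[R(\lambda(m);D_1,\dots,D_J)^{-i\theta}\big]
+O\Big(\frac{x}{\log x}\Big). \]
Since $\log2/\log3$ is irrational, we can choose $\ell\in\{2,3\}$ with
$\ell^{-i\theta}\ne1$. Apply Lemma \ref{lem:key} with this $\ell$ and
$g(k)=k^{-i\theta}$. For each $h$ we have $|\sigma_h|\le\Prob(V_\ell\le h)<1$.
Also $|\lim_h\sigma_h|<1$, because $V_\ell$ takes each of the values $1$ and $2$
with positive probability. Hence $\rho<1$, and $\rho$ depends only on $\theta$.
The expectation in the last display is therefore $O(\kappa^J)$ for all $J\ge0$,
where $\kappa=(1+\rho)/2$. Lemma \ref{lem:few} now gives the theorem with
$c=(1-\kappa)/2$. \qed

\end{document}
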